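\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremnn}{Theorem}
\newtheorem*{corollaryn}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
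\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[The McMullen parameter plane in Chebyshev-Halley families]{Quasiconformal copies of the McMullen parameter plane in Chebyshev-Halley families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Chebyshev-Halley root-finding methods applied to $z^n-1$, for any $n\geq 3$. On an explicit domain of parameters, the second iterate is shown to be hybrid equivalent to a McMullen map $z^{(n-1)^2}+\lambda/z^{n-1}$. We prove that the correspondence between the two parameters can be taken to be a locally quasiconformal homeomorphism onto the whole $\lambda$-plane. Hence every McMullen map of these degrees occurs, and the bifurcation locus of the Chebyshev-Halley family contains a quasiconformal copy of that of the McMullen family.
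\end{abstract}

\maketitle

\section*{Introduction}

A root-finding method applied to a polynomial gives a rational map, and the method fails on the Julia set $\cJ$ of this map. When the method depends on a parameter, one would like to know which Julia sets occur and how they are arranged in the parameter plane.

The model for an answer is the theory of polynomial-like maps of Douady and Hubbard \cite{DH}, which has two halves. The first half finds quadratic Julia sets in the dynamical planes of other maps. The second half finds homeomorphic copies of the Mandelbrot set in their parameter planes. Lyubich \cite{Ly} proved that the primitive copies of the Mandelbrot set in itself are quasiconformal, and McMullen \cite{McU} found quasiconformal copies of its boundary, or of a higher degree analogue, in every non-empty bifurcation locus. Recently Astorg, Benini and Fagella \cite{ABF} established both halves, with homeomorphic copies, for tangent-like maps.

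The McMullen maps $z^d+\lambda/z^m$ have Julia sets that no polynomial has, such as Cantor sets of circles and Sierpi\'nski carpets \cite{McM,DLU}. Canela, Garijo and Roesch \cite{CGR} discovered these maps inside the family of \emph{Chebyshev-Halley methods}
\[
CH^f_\alpha(z)=z-\left(1+\frac12\,\frac{L_f(z)}{1-\alpha L_f(z)}\right)\frac{f(z)}{f'(z)},\qquad L_f=\frac{ff''}{(f')^2},\qquad \alpha\in\C .
\]
For $f(z)=z^n-1$ and $a=2n-1-2(n-1)\alpha$, the method is the rational map
\[
R_a(z)=\frac{(n-1)a\,z^{2n}+\bigl(n(2n-1)-(n-2)a\bigr)z^n+n-a}{n\,z^{n-1}\bigl((1+a)z^n+2n-1-a\bigr)},
\]
which loses one degree at $a=0$. The main theorem of \cite{CGR} is the first half of the picture for $n=3$: if $a\ne0$ lies in some neighbourhood of $0$, then $R_a^2$ is quasiconformally conjugate on an annulus to $z^4+\lambda(a)/z^2$ for some $\lambda(a)$. It is also shown there that the three escaping types of Julia sets are attained. Continuity, injectivity and surjectivity of $a\mapsto\lambda(a)$ are not addressed, and the resemblance of the two parameter planes is observed in pictures. For $n>3$ the expected model is indicated in a closing remark, without proof. We know of no later work on these questions.

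Here we prove both halves, for every degree.

\begin{theoremnn}
Let $n\geq3$. Consider the parameters $a$ for which the free critical values of $R_a$ lie in the unit disc, and let $\Lambda$ be the component of this set that contains $0$. There is a locally quasiconformal homeomorphism $\chi:\Lambda\to\C$ with $\chi(0)=0$ such that, for every $a\in\Lambda\setminus\{0\}$, the map $R_a^2$ is hybrid conjugate on an annulus to $z^{(n-1)^2}+\chi(a)/z^{n-1}$.
\end{theoremnn}

The precise statement is Theorem A in \S\ref{sec:main}. In \S\ref{sec:further} we deduce the following.

\begin{corollaryn}
Let $n\ge 3$. For every $\lambda\neq0$, a quasiconformal image of the Julia set of $z^{(n-1)^2}+\lambda/z^{n-1}$ lies in $\cJ(R_a)$ for some $a\in\Lambda$. The bifurcation locus of the family $R_a$ contains a quasiconformal image of the bifurcation locus of this McMullen family. For $n\geq17$, the Julia set of the super-Halley method $(\alpha=1)$ is connected and contains a Cantor set of circles.
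\end{corollaryn}

The idea of straightening the second iterate by a symmetric surgery is due to \cite{CGR}. We replace their curves made of dynamical rays by level curves of $|R_a|$, which can be controlled up to the boundary of $\Lambda$. We replace their computation in degree six by an argument with a second symmetry. The proof of continuity of $\chi$ follows the scheme of \cite{DH}. For injectivity and quasiconformality we multiply the second iterate by a constant. Letting this constant tend to infinity joins our family holomorphically to the McMullen family, and along the way a countable set of special parameters moves holomorphically. The use of such a motion to compare a family with its model comes from \cite{McU}; see also \cite{Ly}.

The domain $\Lambda$ is described in \S\ref{sec:CH}. In \S\ref{sec:MCM} we collect facts on McMullen maps, state Theorem A and prove two rigidity statements. The dynamical plane of $R_a$ is studied in \S\ref{sec:Ra}, and the surgery is carried out in \S\ref{sec:surgery}. Theorem A is proved in \S\ref{sec:param}, and \S\ref{sec:further} contains the applications.

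\section{The Chebyshev-Halley family and the domain $\Lambda$}\label{sec:CH}

Throughout the paper $n\geq3$ and
\[
m=n-1,\qquad d=m^2,\qquad q=2n-1 .
\]
Thus $d+m=mn$ and $d\equiv -m\equiv1\pmod n$. Let $\zeta=e^{2\pi i/n}$, let $\UU$ be the group of $n$th roots of unity, and let $\E=\wC\setminus\overline\D$. A set is \emph{symmetric} if it is invariant under $z\mapsto\zeta z$, and a map is \emph{symmetric} if it commutes with this rotation.

With $w=z^n$ we have
\begin{equation}\label{eq:R}
R_a(z)=\frac{N_a(w)}{nz^mP_a(w)},\qquad
\begin{aligned}
P_a(w)&=(1+a)w+q-a,\\
N_a(w)&=(mw+1)P_a(w)-m(w-1)^2 .
\end{aligned}
\end{equation}
The map $R_a$ is symmetric. Since $P_a(1)=2n$, the polynomials $N_a$ and $P_a$ have no common root. If $a\notin\{-1,0,n,q\}$, then $R_a$ has degree $2n$, with a pole of order $m$ at $0$, a simple pole at $\infty$, and $n$ simple poles in $\C^*$. For $a=0$ we get
\[
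R_0(z)=\frac{qw+1}{z^m(w+q)} .
\]
This map preserves the unit circle $\cir$, commutes with $z\mapsto1/z$, and exchanges $0$ and $\infty$ with local degree $m$.

Differentiation gives (compare \cite{CCV1,CCV2})
\begin{equation}\label{eq:der}
R_a'(z)=\frac mn\,\frac{(w-1)^2\bigl(a(1+a)w-(n-a)(q-a)\bigr)}{wP_a(w)^2}.
\end{equation}
In particular, locally uniformly in $a\in\C$,
\begin{equation}\label{eq:local}
\log R_a(e^t)=c_3(a)t^3+c_4(a)t^4+O(t^5),\qquad c_3(a)=\frac{m(3a-q)}{12},
\end{equation}
and $c_4(q/3)$ is real and non-zero. The \emph{free critical points} are the $n$th roots of $w_c=\frac{(n-a)(q-a)}{a(1+a)}$. Put $Q(a)=(q-a)^2+4a$. Then $P_a(w_c)=n(q-a)/a$ and $N_a(w_c)=\frac{n^2w_cQ(a)}{(1+a)(q-a)}$. So the \emph{free critical values} are the $n$th roots of
\begin{equation}\label{eq:V}
V(a)=\frac{a^m(n-a)\,Q(a)^n}{(1+a)^{n+1}(q-a)^{q}} .
\end{equation}

We define $\Lambda$ as the component of $\{|V|<1\}$ that contains $0$. For $0<r<1$ we put
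\[
\Lambda_r=\{a\in\Lambda:\ |V(a)|<r^n\}.
\]

\begin{lemma}\label{lem:Lambda}
There is a conformal isomorphism $\kappa:\Lambda\to\D$ with $V=\kappa^m$. In particular $-1,n,q\notin\overline\Lambda$. Moreover $\Lambda\cap[0,\infty)=[0,q/3)$, and no bounded sequence $a_k\in\Lambda$ satisfies $\Arg(3a_k-q)\to0$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:logder}
\frac{V'(a)}{V(a)}=\frac{mn\,(q-3a)^3}{a(n-a)(1+a)(q-a)Q(a)} .
\end{equation}
At $0,n,-1,q$ the polynomial $Q$ takes the values $q^2$, $(n+1)^2$, $4m(n+1)$, $4q$. Hence both sides have residues $m$, $1$, $-(n+1)$, $-q$ at these points. Both sides are $O(a^{-3})$ at infinity; for the left side, this is because $V$ has $3n$ zeros and $3n$ poles with the same sum $4n^2-5n$. So $Q$ times the difference of the two sides is a polynomial that vanishes at infinity, which proves \eqref{eq:logder}.

We have $V(\infty)=1$, and $V(q/3)=1$ because $w_c=1$ for $a=q/3$. By \eqref{eq:logder}, all critical values of $V$ lie in $\{0,1,\infty\}$. Thus $V:\Lambda\to\D$ is a proper map branched only over $0$, which gives $\kappa$. As $V(a)\sim nq\,a^m$ at $0$, we can take $\kappa'(0)>0$. Then $\kappa$ commutes with complex conjugation, and $\Lambda\cap\R=\kappa^{-1}((-1,1))$ is an interval. Since $V$ increases from $0$ to $1$ on $[0,q/3]$, this interval ends at $q/3$.

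Suppose that $a_k\in\Lambda$, $a_k\to a\in\C$ and $\Arg(3a_k-q)\to0$. Then $a\geq q/3$ and $|V(a)|=1$. If $a>q/3$, then $V'(a)\ne0$, so $\{|V|<1\}$ meets a suitable small neighbourhood of $a$ in a connected set that contains real points. If $a=q/3$, then $\log V(a+t)=-Ct^4+O(t^5)$ with $C>0$, so $|V(a+t)|<1$ for small $t$ with $|\Arg t|<\pi/16$. In both cases $\Lambda$ would contain real points larger than $q/3$, which is false.
\end{proof}

We end this section with the tools from quasiconformal theory that we need. A \emph{holomorphic motion} of a set $Y\subset\wC$ is a family of injections $Y\to\wC$ that depends holomorphically on a parameter and is the inclusion at a base parameter. By S\l odkowski's theorem \cite{Sl}, a holomorphic motion over a conformal disc extends to a holomorphic motion of $\wC$. The maps of the extension are quasiconformal, with locally bounded dilatation and with Beltrami coefficients that are holomorphic in the parameter \cite{MSS,BR}. Conversely, normalized solutions of the Beltrami equation depend holomorphically on the coefficient \cite{BF}.

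We also use Rickman's lemma \cite[Ch.~I, Lemma 2]{DH}. It states that a homeomorphism between plane domains is quasiconformal if it is quasiconformal off a compact set and agrees on that set with a quasiconformal homeomorphism of $\C$. The next statement also goes back to \cite{DH}. Constant maps are counted as quasiregular.

\begin{lemma}\label{lem:qr}
Let $h_b$ be $K$-quasiconformal homeomorphisms of $\C$ that depend holomorphically on $b$, and let $x(b)$ be holomorphic. Then $y(b)=h_b^{-1}(x(b))$ is $K$-quasiregular.
\end{lemma}

\begin{proof}
Suppose first that the $h_b$ form a smooth family of diffeomorphisms. Applying $\partial/\partial\bar b$ to $h_b(y(b))=x(b)$ gives $\partial h_b\cdot\bar\partial y+\bar\partial h_b\cdot\overline{\partial y}=0$, and the claim follows. In general, mollify the Beltrami coefficients in the space variable and integrate them, keeping the values $h_b(0)$ and $h_b(1)$. This exhibits $y$ as a locally uniform limit of $K$-quasiregular maps.
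\end{proof}

\section{The McMullen family and the main result}\label{sec:MCM}

Our model is the family of symmetric maps
\[
M_\lambda(z)=z^d+\frac{\lambda}{z^m},\qquad\lambda\in\C^* .
\]
The zeros of $M_\lambda$ satisfy $z^{mn}=-\lambda$, and its free critical points satisfy $z^{mn}=\lambda/m$. Its free critical values $v_\lambda$ are the $n$ solutions of $v^n=m(n/m)^n\lambda^m$. Let $B_\lambda$ be the immediate basin of $\infty$, and let $\cK(M_\lambda)$ be the complement of the full basin. We use three sets of parameters:
\[
\cM=\{\lambda: v_\lambda\in\cK(M_\lambda)\},\quad
\cC=\{\lambda: v_\lambda\in B_\lambda\},\quad
\cZ=\bigcup_{k\geq1}\{\lambda: M_\lambda^k(v_\lambda)=0\}.
\]
The set $\cM$ is the \emph{non-escape locus}, and $\partial\cM$ is the bifurcation locus. The points of $\cZ$ are the \emph{centres}, and $k$ is their \emph{level}.

\begin{theoremnn}[Escape Trichotomy, \cite{DLU}]
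Let $\lambda\in\C^*\setminus\cM$. If $\lambda\in\cC$, then $\cJ(M_\lambda)$ is a Cantor set. Otherwise the component of $M_\lambda^{-1}(B_\lambda)$ containing $0$ is different from $B_\lambda$. The Julia set is then a Cantor set of circles if $v_\lambda$ lies in this component, and a Sierpi\'nski carpet if it does not.
\end{theoremnn}

Large values of $\lambda$ belong to $\cC$. Since $1/d+1/m<1$, small values give Cantor sets of circles \cite{McM,DLU}. Outside $\cM$ the maps are hyperbolic, so their Julia sets have zero area and move holomorphically. It follows that $\cM$ is a non-empty compact subset of $\C^*$, and that $\cC$ is a union of components of $\C^*\setminus\cM$. There are finitely many centres of each level, since $M_\lambda^k(v_\lambda)^n$ is a non-zero rational function of $\lambda$.

Let $\Phi_\lambda$ be the B\"ottcher coordinate at $\infty$, with $\Phi_\lambda(z)\sim z$. Extend $g_\lambda=\log|\Phi_\lambda|$ to the basin of $\infty$ by the rule $g_\lambda\circ M_\lambda=d\,g_\lambda$. It takes values in $(0,+\infty]$. The inverse $\beta_\lambda$ of $\Phi_\lambda$ extends univalently to a maximal disc $\{|\xi|>\nu(\lambda)\}$. Either $\nu(\lambda)=1$ and the image is $B_\lambda$, or $\nu(\lambda)>1$ and the boundary of the image contains a critical point that lies in $B_\lambda$ \cite[Theorem 9.3]{Mi}. This critical point is free, since $g_\lambda$ is finite there. So the second case occurs exactly when $\lambda\in\cC$, and
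\begin{equation}\label{eq:cantor}
v_\lambda=\beta_\lambda(\xi)\quad\text{with}\quad|\xi|=\nu(\lambda)^d\qquad(\lambda\in\cC).
\end{equation}
In particular $\cZ\cap\cC=\emptyset$. Define $u:\C\to[0,\infty)$ by $u(\lambda)=g_\lambda(v_\lambda)=d\log\nu(\lambda)$ on $\cC$, and $u=0$ elsewhere.

\begin{lemma}\label{lem:escape}
\begin{enumerate}[i)]
\item The function $g_\lambda(v_\lambda)$ is not constant on any open subset of $\C^*\setminus\cM$.
\item The function $u$ is continuous.
\item Any two maps $M_\lambda$ with $\lambda\in\cC$ are quasiconformally conjugate on $\wC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a component of $\C^*\setminus\cM$. As the Julia set moves holomorphically, the first $k\geq0$ with $M^k_\lambda(v_\lambda)\in B_\lambda$ is the same for all $\lambda\in Y$. Whether or not $Y\subset\cC$, we have $M_\lambda^k(v_\lambda)=\beta_\lambda(\xi)$ with $|\xi|=\exp(d^kg_\lambda(v_\lambda))\geq\nu(\lambda)^2$. Since $\beta_\lambda$ omits $0$, Koebe's growth theorem gives
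\[
|M_\lambda^{k+j}(v_\lambda)|\geq|\xi|^{d^j}\bigl(1-|\xi|^{-1/2}\bigr)^2\qquad(j\geq0).
\]
Therefore $g_\lambda(v_\lambda)\to0$ when $\lambda\in Y$ tends to a point of $\cM$. This function is positive, and harmonic off a discrete subset of $Y$. Since $\partial Y$ meets $\cM$, we get i). Since $\partial\cC\subset\cM$, we get ii).

By the maximum principle applied to $u$, the set $\cC$ has no bounded component, so it is connected. For $\lambda\in\cC$ the free critical orbits avoid $0$ and $\infty$. Suppose that $M_\lambda^j(c)=M_\lambda^k(c')$ for free critical points $c$ and $c'$. Comparing values of $g_\lambda$ gives $j=k$, and then symmetry gives $M_\lambda(c)=M_\lambda(c')$. Such a relation persists when $\lambda$ varies. A connected holomorphic family whose critical orbit relations are all persistent consists of quasiconformally conjugate maps \cite[\S7]{MS}. This proves iii).
\end{proof}

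\subsection{The main result}\label{sec:main}

\begin{theoremA}
For every $n\geq3$ there is a homeomorphism $\chi:\Lambda\to\C$, with $\chi(0)=0$, that has the following properties.
\begin{enumerate}[i)]
\item For every $a\in\Lambda\setminus\{0\}$ there are an annulus $A_a\subset\D$ and a quasiconformal map $\varphi_a:\wC\to\wC$ such that
\[
\varphi_a\circ R_a^2=M_{\chi(a)}\circ\varphi_a\quad\text{on }A_a .
\]
The set $\varphi_a(A_a)$ contains $\cK(M_{\chi(a)})$ and all free critical points of $M_{\chi(a)}$. Moreover $\bar\partial\varphi_a=0$ almost everywhere on $\varphi_a^{-1}(\cK(M_{\chi(a)}))$.
\item The map $\chi$ is quasiconformal on every relatively compact subdomain of $\Lambda$, and conformal on the interior of $\cN:=\chi^{-1}(\cM)$. On a neighbourhood of the compact set $\chi^{-1}(\C\setminus\cC)\supset\cN$ it agrees with a quasiconformal homeomorphism of $\C$.
\end{enumerate}
\end{theoremA}

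For $n=3$, statement i) contains Theorem A of \cite{CGR}. As for any straightening map, the values of $\chi$ at escaping parameters depend on choices made in the construction.

\subsection{Two rigidity statements}\label{sec:rigidity}

We call a quasiconformal map $\varphi$ of $\wC$ \emph{normalized} if it fixes $0$ and $\infty$, is conformal near $\infty$, and satisfies $\varphi(z)\sim z$ there.

\begin{proposition}\label{prop:rigidity}
Let $F:\wC\to\wC$ be a symmetric quasiregular map with the following properties.
\begin{enumerate}[a)]
\item Near $\infty$, the map $F$ is holomorphic and $F(z)\sim z^d$.
\item The only other preimage of $\infty$ is $0$, with local degree $m$.
\item $F\circ\tau=F$ for a homeomorphism $\tau$ of order $m$ that fixes $0$ and $\infty$.
\end{enumerate}
Let $\sigma$ be a symmetric $F$-invariant complex structure of bounded dilatation, standard near $\infty$, and let $\varphi$ be its normalized integrating map. Then $\varphi$ is symmetric and $\varphi\circ F\circ\varphi^{-1}=M_\lambda$, where $\lambda=-\varphi(z_0)^{mn}$ for any zero $z_0$ of $F$.
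\end{proposition}

\begin{proof}
The map $\varphi$ is symmetric by uniqueness. The rational map $S=\varphi F\varphi^{-1}$ has the form $\sum_{k=-m}^d e_kz^k$, with $e_d=1$ and $e_{-m}\neq0$. The homeomorphism $\varphi\tau\varphi^{-1}$ preserves the fibres of $S$. So it is conformal, and hence a rotation of order $m$. Consequently $e_k=0$ unless $k\equiv0\pmod m$ and $k\equiv1\pmod n$, that is, unless $k\equiv-m\pmod{mn}$. Only $k=-m$ and $k=d$ remain.
\end{proof}

The next lemma adapts an argument from \cite[Ch.~I]{DH}.

\begin{lemma}\label{lem:rigid}
Let $\phi$ be a symmetric normalized quasiconformal conjugacy from $M_\lambda$ to $M_{\lambda'}$. If $\lambda$ and $\lambda'$ do not both lie in $\inte\cM$, then $\lambda=\lambda'$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\notin\inte\cM$. The Beltrami coefficient $\mu$ of $\phi$ is invariant, so it vanishes on the basin of $\infty$. If $\lambda\notin\cM$, this basin has full measure, and $\phi$ is the identity.

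Let $\lambda\in\partial\cM$. Apply Proposition \ref{prop:rigidity} to $M_\lambda$ and $t\mu$, for $|t|<1/\|\mu\|_\infty$. We obtain a holomorphic function $\lambda(t)$ with values in $\cM$, with $\lambda(0)=\lambda$ and $\lambda(1)=\lambda'$. It is not open at $t=0$, so it is constant.
\end{proof}

\section{Dynamics of the maps $R_a$}\label{sec:Ra}

The aim of this section is Proposition \ref{prop:conf}, which provides the restriction of $R_a^2$ to be straightened. To reach every $\lambda$ we need estimates that hold uniformly on $\Lambda$. They come from the fact that the level set $\{|R_a|=1\}$ can meet the unit circle only in a very limited way.

\begin{lemma}\label{lem:circle}
Let $a\in\C\setminus\{n\}$.
\begin{enumerate}[i)]
\item Every component of $\{z\in\cir:|R_a(z)|\neq1\}$ is an arc with an endpoint in $\UU$.
\item If $z\in\cir\setminus\UU$ and $|R_a(z)|=1$, then $zR_a'(z)/R_a(z)\notin(-\infty,0]$.
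\item If $0<a<n$, then $|R_a|\geq1$ on $\cir$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=0$ the set in i) is empty, and \eqref{eq:der} gives $zR_0'/R_0=mq|w-1|^2/|w+q|^2$ on $\cir$. Now let $a\neq0$ and put $\gamma=ma(n-\bar a)\neq0$. For $|w|=1$, the expression $w^2(|N_a|^2-n^2|P_a|^2)$ is a polynomial of degree four in $w$, with leading coefficient $\gamma$ and constant term $\bar\gamma$. By \eqref{eq:local} it vanishes to order at least three at $1$. So it equals $(w-1)^3(\gamma w-\bar\gamma)$. For $w=e^{i\theta}$ this reads
\[
|N_a(w)|^2-n^2|P_a(w)|^2=16\sin^3(\theta/2)\,\im\bigl(\gamma e^{i\theta/2}\bigr).
\]
The right side has at most one zero in $(0,2\pi)$, which gives i). Such a zero is simple, so $zR_a'/R_a$ is not real there, which gives ii). If $0<a<n$, then $\gamma>0$, which gives iii).
\end{proof}

For $a\in\Lambda$, the only critical value of $R_a$ in $\E$ is $\infty$. Hence each component of $R_a^{-1}(\E)$ is a topological disc that contains exactly one pole. Let $D_a$ be the component containing $0$. The map $R_a:D_a\to\E$ is conformally equivalent to $z^{-m}$ on $\D$. For $a\neq0$, let $O_a$ be the component containing $\infty$. It is mapped conformally onto $\E$.

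\begin{proposition}\label{prop:DE}
For every $a\in\Lambda$ we have $D_a\subset\D$. If $a\neq0$, the free critical points lie in a single component $E_a$ of $R_a^{-1}(\D)$. This component is a symmetric annulus around $\overline\D$, mapped onto $\D$ with degree $n$. Its outer boundary is the analytic Jordan curve $\partial O_a$, and $E_a\cup\overline{O_a}\subset\E$.
\end{proposition}

\begin{proof}
By \eqref{eq:local} and Lemma \ref{lem:Lambda}, we can write $R_a=\exp(-y_a^3)$ near $1$. Here $y_a$ is a local coordinate vanishing at $1$, holomorphic in $a\in\Lambda$, and $y_a'(1)$ is the principal cube root of $m(q-3a)/12$. For $j\in\mathbb Z/6\mathbb Z$, let $S_j(a)$ be a small sector at $1$ given by $|\arg y_a-j\pi/3|<\pi/6$. Near $1$, the set $R_a^{-1}(\E)$ is the union of the odd sectors, and $R_a^{-1}(\D)$ is the union of the even ones. Since $|\Arg y_a'(1)|<\pi/3$, we have
\begin{equation}\label{eq:sectors}
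S_3(a)\subset\D,\qquad S_0(a)\subset\E .
\end{equation}

Each odd sector can be joined inside $R_a^{-1}(\E)$ to exactly one pole. Such a path persists under a small change of $a$. This is also true at $a=0$, where all poles are finite. So whether the pole is $0$, $\infty$ or a point of $\C^*$ does not depend on $a\in\Lambda$. For $a=0$ we have $|R_0|=1$ on $\cir$. Hence $S_3(0)$ is joined to $0$, while $S_{\pm1}(0)$ are joined to poles with $z^n=-q$.

It follows that, for all $a\in\Lambda$, the only sector in $D_a$ is $S_3(a)$, and no sector lies in $O_a$. If $D_a$ met $\cir$, then by Lemma \ref{lem:circle} i) and symmetry it would contain an arc of $\cir$ ending at $1$. This contradicts \eqref{eq:sectors}. Thus $D_a\subset\D$.

Let $a\neq0$. The boundary of $O_a$ avoids $\UU$, so it contains no critical point and is an analytic Jordan curve. Let $E_a$ be the component of $R_a^{-1}(\D)$ adjacent to this curve. It is symmetric and separates $0$ from $\infty$. Since it is not simply connected, it contains a free critical point, and hence all $n$ of them. By symmetry, its degree $k$ over $\D$ is a multiple of $n$. By the Riemann-Hurwitz formula its Euler characteristic, which is at most $0$, equals $k-n$. So $k=n$ and $E_a$ is an annulus.

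For even $j$, the condition $S_j(a)\subset E_a$ is open in $\Lambda\setminus\{0\}$, since a path from the sector to a free critical point persists. Its negation is open too. Indeed, the zeros of $R_a$ are simple, the $n$ zeros in $E_a$ stay in $E_a$ under perturbation, and a path from $S_j(a)$ to one of the other zeros persists.

If $0<a<q/3$, then $w_c>1$, so $E_a\subset\E$ by Lemma \ref{lem:circle} iii). For these $a$ the sectors $S_{\pm2}(a)$ meet $\D$. Hence $S_{\pm2}(a)\not\subset E_a$ for every $a\in\Lambda\setminus\{0\}$. As before, Lemma \ref{lem:circle} i) and \eqref{eq:sectors} give $E_a\cap\cir=\emptyset$. In particular the free critical points never cross $\cir$, so $E_a\subset\E$. Finally $\overline{O_a}\subset\E$, because $E_a$ separates it from $0$.
\end{proof}

\begin{lemma}\label{lem:bounded}
The domain $\Lambda$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, as $a\to\infty$ we have $R_a(z)/z\to(mw+1)/(nw)$, uniformly for $w$ in a neighbourhood of the arc $[-\infty,-1]$ in $\wC$. Hence $zR_a'/R_a$ converges uniformly on this arc to $1-n/(mw+1)$, which is at least $1$. So for large $|a|$ the function $|R_a(xe^{i\pi/n})|$ increases with $x\geq1$. If such an $a$ were in $\Lambda$, the annulus $E_a$ would meet this half-line, and would then contain $e^{i\pi/n}$. This contradicts $E_a\subset\E$.
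\end{proof}

\begin{lemma}\label{lem:stolz}
There is $\varepsilon\in(0,1)$ such that $1-|z|\geq\varepsilon\dist(z,\UU)$ for all $a\in\Lambda$ and $z\in D_a$.
\end{lemma}

\begin{proof}
Otherwise there are $a_k\in\Lambda$ and $z_k\in D_{a_k}$ with $(1-|z_k|)/\dist(z_k,\UU)\to0$. By Lemma \ref{lem:bounded} we may assume that $a_k\to a\in\C\setminus\{n\}$ and $z_k\to z\in\cir$. If $|R_a(z)|>1$, then a neighbourhood of $z$ lies in $D_{a_k}$ for large $k$, which is impossible. So $|R_a(z)|=1$.

We shall define points $t_k\to t_0\in i\R$ and functions $p_k\to p$, holomorphic near $t_0$, such that
\begin{equation}\label{eq:alt}
\re p(t_0)>0\qquad\text{or}\qquad p'(t_0)\notin(-\infty,0].
\end{equation}
If $z\notin\UU$, take $t_k=\log z_k$ and $p_k(t)=\log R_{a_k}(e^t)$. Then \eqref{eq:alt} holds by Lemma \ref{lem:circle} ii).

If $z\in\UU$, we may assume that $z=1$. Put $\delta_k=|\Log z_k|$, $t_k=\delta_k^{-1}\Log z_k$ and
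\[
p_k(t)=\frac{\log R_{a_k}(e^{\delta_kt})}{|c_3(a_k)|\delta_k^3+\delta_k^4}.
\]
Along a subsequence, $t_k\to t_0=\pm i$ and $p_k\to p(t)=e_3t^3+e_4t^4$, by \eqref{eq:local}. The coefficient $e_4$ vanishes unless $a=q/3$, so it is real. We have $p\not\equiv0$, because $c_4(q/3)\neq0$. Also $e_3\notin(0,\infty)$, by Lemma \ref{lem:Lambda}.

Clearly $\re p(t_0)\geq0$. Suppose that $\re p(t_0)=e_4\pm\im e_3$ vanishes. Then the imaginary part of $p'(t_0)=-3e_3\mp4ie_4$ is $\mp e_4$. So if $p'(t_0)$ is real, then $e_4=0$ and $e_3<0$, and therefore $p'(t_0)>0$. This proves \eqref{eq:alt}.

In both cases $\re p_k(t_k)>0$. If the first alternative of \eqref{eq:alt} holds, put $\omega=1$. Otherwise choose $\omega$ with $\re\omega>0$ and $\re(\omega p'(t_0))>0$. For a small fixed $\eta>0$ and large $k$, we have $\re p_k>0$ on the segment $[t_k,t_k+\eta\omega]$, and this segment ends in the right half-plane. In the $z$-plane it gives a path in $D_{a_k}$ that leaves $\D$, contradicting Proposition \ref{prop:DE}.
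\end{proof}

\begin{proposition}\label{prop:conf}
There is $r_0\in(1/2,1)$ such that, for $r_0\leq r<1$ and $a\in\Lambda_r$, there is a symmetric Jordan domain $U_a^r\subset D_a$ that contains $0$, has analytic boundary, and satisfies the following.
\begin{enumerate}[i)]
\item $|z|\leq2r-1$ on $U_a^r$.
\item For $r<r'<1$ we have $\overline{U_a^r}\subset U_a^{r'}$, and $R_a^2:\overline{U_a^{r'}}\setminus U_a^r\to\{r\leq|z|\leq r'\}$ is a covering of degree $d$, with $|R_a^2|=r$ on $\partial U_a^r$. Its local inverses depend holomorphically on $a\in\Lambda_r$.
\item If $a\neq0$, the only pole of $R_a^2$ in $U_a^r$ is $0$, of order $m$, and there are $mn$ zeros. The finite critical values of $R_a^2|_{U^r_a}$ are the $n$th roots of $V(a)$. The set $A_a^r=\{z\in U_a^r:|R_a^2(z)|<r\}$ is an annulus. If $a=0$, there is no pole in $U_0^r$, and the only zero is $0$.
\item There is a conformal automorphism $\tau_a$ of $D_a$, of order $m$, that fixes $0$, preserves each $U_a^r$ and satisfies $R_a\circ\tau_a=R_a$.
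\item Near $(z,a)=(0,0)$ we have
\begin{equation}\label{eq:expansion}
R_a^2(z)=C_1(z,a)\,z^d+a\,C_2(z,a)\,z^{-m},
\end{equation}
where $C_1$ and $C_2$ are holomorphic and do not vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E_0=\{1/z:z\in D_0\}\subset\E$ and $O_0=\emptyset$. For every $a\in\Lambda_r$, the components of $R_a^{-1}(\D)$ other than $E_a$ contain no critical point, so they are mapped univalently. There is no critical value in $\{r\leq|z|<1\}$. If $a\neq0$, the preimage of this set in $E_a$ consists of two annuli, one at each end. The outer one is mapped with degree $1$, and so the inner one is mapped with degree $m$. If $a=0$, the preimage is a single annulus, mapped with degree $m$.

Thus $\{|R_a|=r\}$ has exactly one component $\gamma_a^r$ on which the degree exceeds $1$, and this degree is $m$. By this characterization and the implicit function theorem, $\gamma_a^r$ varies continuously with $a\in\Lambda_r$, also at $a=0$.

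Let $Y$ be the component of $\wC\setminus\gamma_a^r$ that contains $\infty$. Then $\overline Y\subset E_a\cup\overline{O_a}\subset\E$. Define
\[
U_a^r=D_a\cap R_a^{-1}(Y).
\]
Since $R_a:D_a\to\E$ is equivalent to $z^{-m}$, statements ii), iii) and iv) follow from Proposition \ref{prop:DE}.

To prove i), let $\varepsilon$ be as in Lemma \ref{lem:stolz}. By \eqref{eq:local} and Lemma \ref{lem:bounded}, there is $\delta\in(0,1)$ such that $|R_a^2(z)-\xi|\leq\frac\varepsilon2|z-\xi|$ whenever $a\in\Lambda$, $\xi\in\UU$ and $|z-\xi|\leq\delta$. Put $r_0=1-\varepsilon\delta/2$, and let $z\in\partial U_a^r$. We claim that $1-r\leq\frac\varepsilon2\dist(z,\UU)$. If $\dist(z,\UU)\leq\delta$, this holds because $|R_a^2(z)|=r$. Otherwise it holds because $r\geq r_0$. Lemma \ref{lem:stolz} now gives $1-|z|\geq2(1-r)$.

For v), write $y=R_a(z)=z^{-m}p(z,a)$, where $p$ is holomorphic and $p(0,0)=1/q$. With $t=y^{-n}=z^{mn}p^{-n}$ we have
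\[
R_a(y)=y\,\frac{ma+t\bigl(nq-(n-2)a+(n-a)t\bigr)}{n\bigl(1+a+(q-a)t\bigr)} .
\]
This is \eqref{eq:expansion}, with $C_1(0,0)=q^n$ and $C_2(0,0)=m/(nq)$.
\end{proof}

\section{Surgery from $R_a^2$ to $z^d+\lambda/z^m$}\label{sec:surgery}

Fix $r\in[r_0,1)$ and put $r'=r+(1-r)/3$, so that $2r'-1<r$. Fix $\theta$ with $(2r'-1)/r<\theta<1$. For $\rho>1$ put
\[
L=\rho^d,\qquad L'=\theta L,\qquad \rho'=\rho\,(r'/r)^{1/d},
\]
and take $\rho$ so large that $\rho'<L'$.

We change coordinates by $z\mapsto Lz/r$. In the new coordinate we write $f_a$, $U_a$, $U_a'$ for $R_a^2$, $U_a^r$, $U_a^{r'}$, and $v_a$ for any free critical value. Then $\overline{U_a'}\subset\{|z|<L'\}$. We have $|v_a|<L$ on $\Lambda_r$, and $|v_a|\to L$ as $a\to\partial\Lambda_r$. The map $f_a$ has an expansion of the form \eqref{eq:expansion}, and from now on $C_1$ and $C_2$ denote its coefficients.

\begin{lemma}\label{lem:tubing}
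There are symmetric quasiconformal maps $h_a:\wC\to\wC$, holomorphic in $a\in\Lambda_r$, that fix $0$ and are the identity on $\{|z|\geq L'\}$. They map $\{\rho\leq|\xi|\leq\rho'\}$ onto $\overline{U_a'}\setminus U_a$, and satisfy $f_a(h_a(\xi))=\xi^d$ on this annulus.
\end{lemma}

\begin{proof}
The domain $\Lambda_r$ is simply connected. So Proposition \ref{prop:conf} ii) provides $h_a$ on the closed annulus, holomorphic in $a$. There we have $h_a^{-1}(\zeta h_a(\xi))=\omega\xi$, with $\omega^d=\zeta$ and $\omega^n=1$. As $d\equiv1\pmod n$, we get $\omega=\zeta$.

Extend $h_0$ to a symmetric quasiconformal map that fixes $0$ and is the identity on $\{|z|\geq L'\}$. This can be done by interpolating in the coordinate $z^n$, adding Dehn twists in the outer annulus so that the lift has the required boundary values.

Now consider the holomorphic motion that equals $h_a\circ h_0^{-1}$ on $\overline{U_0'}\setminus U_0$ and is the identity on $\{0\}\cup\{|z|\geq L'\}$. Project it by $z\mapsto z^n$, extend it by S\l odkowski's theorem, and lift it by continuity from $a=0$. Precomposing the result with $h_0$ gives $h_a$.
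\end{proof}

We define a symmetric quasiregular map by
\[
F_a(z)=\begin{cases}f_a(z)&\text{for }z\in U_a',\\ h_a^{-1}(z)^d&\text{for }z\notin U_a .\end{cases}
\]
We have $|F_a|\geq L$ outside $U_a$, and $F_a(z)=z^d$ for $|z|\geq L'$. On $\{\rho\leq|\xi|\leq\rho'\}$ the map $h_a^{-1}\tau_ah_a$ preserves $\xi^d$, so it is a rotation of order $m$. We use the same rotation to extend $\tau_a$ from $U_a'$ to $\wC$. Then $F_a\circ\tau_a=F_a$.

We now introduce a second parameter. Let $s_0=(L/L')^{1/(d-1)}$, so that $1<s_0<\rho$. Put
\[
\cP=\{(s,b):\ |s|<s_0,\ b\in\C^*,\ s^{mn}b\in\Lambda_r\}.
\]
For $p=(s,b)\in\cP$ we always write $a=s^{mn}b$. For $s\neq0$ we define
\[
G_p(x)=s^{-d}F_a(sx).
\]
Thus $G_{(1,a)}=F_a$. When $sx$ and $a$ are small, \eqref{eq:expansion} gives
\[
G_p(x)=C_1(sx,a)\,x^d+b\,C_2(sx,a)\,x^{-m}.
\]
We use this formula to define $G_{(0,b)}$. Then $G_p(x)$ is continuous on $\cP\times\C^*$, and it is holomorphic in $(p,x)$ wherever $sx\in U_a'$.

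\begin{proposition}\label{prop:straight}
For $p\in\cP$ with $s\neq0$, there is a symmetric normalized quasiconformal map $\varphi_p$ that conjugates $G_p$ to a map $M_{X(p)}$. Its dilatation is at most that of $h_a$. It satisfies $\bar\partial\varphi_p=0$ almost everywhere on $\varphi_p^{-1}(\cK(M_{X(p)}))$, and it coincides with $\beta_{X(p)}$ on $W_s=\{|x|>L'/|s|\}$.
\end{proposition}

\begin{proof}
On $W_s$ we have $G_p(x)=x^d$, and $L'/|s|>1$. The complement of $s^{-1}U_a$ is mapped into $\{|x|\geq L/|s|^d\}$, which lies in $W_s$ because $|s|<s_0$. So an orbit visits at most once the region where $G_p$ is not holomorphic.

Let $\sigma_0$ be the standard complex structure. Define $\sigma_p=(G_p^k)^*\sigma_0$ on $G_p^{-k}(W_s)$ for each $k\geq0$, and $\sigma_p=\sigma_0$ elsewhere. This structure is symmetric and invariant, and its dilatation is at most that of $h_a$. Proposition \ref{prop:rigidity} gives $\varphi_p$ and $X(p)$. The last assertion follows from the uniqueness of the B\"ottcher coordinate.
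\end{proof}

The map $G_{(0,b)}$ is linearly conjugate to a McMullen map in $d-1$ ways, and we have to select the right one. By Proposition \ref{prop:conf}, the function $F_0(z)/z^d$ extends continuously to $\wC$ without zeros or poles. Let $\ell$ be its continuous logarithm that vanishes near $\infty$, and put $c=\exp(\ell(0)/(d-1))$. Then $c^{d-1}=C_1(0,0)$. So $\varphi_{(0,b)}(x):=cx$ conjugates $G_{(0,b)}$ to $M_{X(0,b)}$, where
\begin{equation}\label{eq:X0}
X(0,b)=c^n\,C_2(0,0)\,b .
\end{equation}
We have now defined a function $X:\cP\to\C^*$.

\begin{lemma}\label{lem:limits}
Let $p_k\to p$ in $\cP$. Then the sequence $X(p_k)$ is relatively compact in $\C^*$. Let $\lambda$ be one of its accumulation points. If $\lambda$ and $X(p)$ do not both lie in $\inte\cM$, then $\lambda=X(p)$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By \eqref{eq:X0} we may assume that all $s_k\neq0$. Write $G_k$, $\varphi_k$, $\lambda_k$ for $G_{p_k}$, $\varphi_{p_k}$, $X(p_k)$, and put $t_k=\varphi_k(1)$. The maps $\varphi_k/t_k$ are uniformly quasiconformal and fix $0$, $1$ and $\infty$, so we may assume that they converge. They conjugate $G_k$ to
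\[
t_k^{d-1}y^d+\lambda_kt_k^{-n}y^{-m}.
\]
These functions converge on $\C^*$ to a conjugate of $G_p$, which tends to $\infty$ both at $0$ and at $\infty$. So both coefficients have finite non-zero limits. Hence $\lambda_k\to\lambda\in\C^*$, and $\varphi_k$ converges to a symmetric quasiconformal conjugacy $\varphi$ from $G_p$ to $M_\lambda$.

By Lemma \ref{lem:rigid}, it remains to show that $\varphi\circ\varphi_p^{-1}$ is normalized. This is clear if $s\neq0$, since the $\varphi_k$ are then conformal on a common neighbourhood of $\infty$.

Let $s=0$. We have to show that $\varphi$ is conformal near $\infty$, with $\varphi(x)\sim cx$. We claim that
\[
e_k(x):=\frac{F_{a_k}(s_kx)}{F_0(s_kx)}\longrightarrow e(x):=1+\frac{b\,C_2(0,0)}{C_1(0,0)}\,x^{-mn}
\]
uniformly on $\{|x|\geq1\}$. Put $z=s_kx$ and fix a small $\eta>0$. Where $|z|\leq\eta$, the claim follows from
\[
e_k(x)=\frac{C_1(z,a_k)+b_kC_2(z,a_k)x^{-mn}}{C_1(z,0)} .
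\]
Where $|z|\geq\eta$, both $e_k(x)$ and $e(x)$ tend uniformly to $1$ as $k\to\infty$.

Fix a large $T$, and let $k$ be large. On $\{|x|\geq T\}$ we can write $G_k(x)=x^d\exp\ell_k(x)$, where $\ell_k(x)=\ell(s_kx)+\Log e_k(x)$. The functions $\ell_k$ are uniformly bounded and vanish near $\infty$. They converge locally uniformly on $\{T\leq|x|<\infty\}$ to $\ell(0)+\Log e$. Increasing $T$, we may assume that $|G_k(x)|\geq2|x|$ and that $\Phi_{\lambda_k}\circ\varphi_k$ is defined for $|x|\geq T$. Put
\[
\Psi_k(x)=x\exp\sum_{j\geq0}d^{-j-1}\ell_k(G_k^j(x)).
\]
Both $\Psi_k$ and $\Phi_{\lambda_k}\circ\varphi_k$ solve the equation $\Psi\circ G_k=\Psi^d$, and both are the identity near $\infty$. Their quotient is therefore a continuous function whose values are roots of unity, so it equals $1$.

Letting $k\to\infty$, we get
\[
\Phi_\lambda(\varphi(x))=c\,x\exp\sum_{j\geq0}d^{-j-1}\Log e(G_p^j(x)).
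\]
The right side is holomorphic and asymptotic to $cx$, as required.
\end{proof}

By Lemma \ref{lem:limits}, the set $\cE=\{p\in\cP:X(p)\notin\cM\}$ is open, and $X$ is continuous on it.

\begin{lemma}\label{lem:Xqr}
Let $(s,b_0)\in\cE$ with $s\neq0$. Suppose that $h_a$ is $K$-quasiconformal for $b$ near $b_0$. Then $b\mapsto X(s,b)$ is $K$-quasiregular near $b_0$.
\end{lemma}

\begin{proof}
Choose a holomorphic branch $x_0(b)=s^{-d}v_a$ of a free critical value of $G_{(s,b)}$, and let $x_j(b)$ be its orbit. Let $j$ be the first index for which $sx_j\notin\overline{U_a}$ at $b=b_0$. Then $x_j$ is meromorphic near $b_0$. The function $y(b)=s^{-1}h_a^{-1}(sx_j(b))$ is $K$-quasiregular by Lemma \ref{lem:qr}. (If $x_j(b_0)=\infty$, it is simply meromorphic.) We have $x_{j+i}=y^{d^i}\in W_s$ for $i\geq1$.

For a large fixed $i$, the function $\Xi(\lambda)=\Phi_\lambda(M_\lambda^{j+i}(v_\lambda))^n$ is meromorphic near $X(s,b_0)$. It is not constant, by Lemma \ref{lem:escape} i). Proposition \ref{prop:straight} gives
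\[
\Xi(X(s,b))=y(b)^{nd^i}.
\]
After a $K$-quasiconformal change of the variable $b$, the right side is meromorphic. Since $X(s,\cdot)$ is continuous and $\Xi$ is not constant, $X(s,\cdot)$ is holomorphic in the new variable.
\end{proof}

\section{The map between the parameter planes}\label{sec:param}

We first count the preimages of an escaping parameter, by letting $s$ tend to $0$.

\begin{lemma}\label{lem:unique}
Let $\lambda\in\C^*\setminus\cM$ and $0<t<s_0$, with $u(\lambda)<\log(L/t^d)$. Then the set
\[
\Gamma=\{(s,b)\in\cP:\ |s|\leq t,\ X(s,b)=\lambda\}
\]
is compact. It has exactly one point over each $s$ with $|s|\leq t$, and $X(s,\cdot)$ has local degree one at that point.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limits}, $\Gamma$ is closed in $\cP$. By \eqref{eq:X0}, it has exactly one point over $s=0$. Let $(s,b)\in\Gamma$ with $s\neq0$. If $s^{-d}v_a\in W_s$, then $\lambda\in\cC$ and $u(\lambda)=\log|s^{-d}v_a|$, by Proposition \ref{prop:straight}. So in all cases
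\[
|v_a|\leq\max\bigl(L't^{d-1},\,e^{u(\lambda)}t^d\bigr)<L .
\]
Thus $a$ stays in a compact subset of $\Lambda_r$, and the maps $\varphi_p$, $p\in\Gamma$, are uniformly quasiconformal.

On this compact set $|v_a|^n\asymp|a|^m$. The zeros $z_a$ of $f_a$ in $U_a$ satisfy $|z_a|^{mn}\asymp|a|$, because for small $a$ the expansion \eqref{eq:expansion} accounts for all $mn$ of them. So the ratio between a free critical value and a zero of $G_p$ satisfies
\[
\frac{|s^{-d}v_a|}{|s^{-1}z_a|}\asymp|b|^{(d-1)/(mn)} .
\]
The corresponding ratio for $M_\lambda$ is fixed, and the $\varphi_p$ fix $0$ and $\infty$. By uniform quasisymmetry, $b$ stays in a compact subset of $\C^*$. Hence $\Gamma$ is compact.

Fix $s\neq0$ with $|s|\le t$. The map $(\vartheta,b)\mapsto X(\vartheta s,b)$ is continuous on the open subset of $[0,1]\times\C$ where $(\vartheta s,b)\in\cE$, and its fibre over $\lambda$ is compact. By homotopy invariance of the Brouwer degree and \eqref{eq:X0}, the degree of $X(s,\cdot)$ over $\lambda$ is one. By Lemma \ref{lem:Xqr} and compactness, the fibre of $X(s,\cdot)$ is finite and each of its points has positive local degree. The lemma follows.
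\end{proof}

\begin{proposition}\label{prop:motion}
There is a quasiconformal homeomorphism $H$ of $\C$ such that $H(X(1,a))=a$ whenever $X(1,a)\in\cZ$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a centre of level $k$. Then $u(\lambda)=0$. As $s_0^d<L$, Lemma \ref{lem:unique} applies for every $t<s_0$. So for $|s|<s_0$ there is a unique $b_\lambda(s)$ with $X(s,b_\lambda(s))=\lambda$. The function $b_\lambda$ is continuous, since its graph over each closed disc is compact.

We claim that $b_\lambda$ is holomorphic. The $n$th power of a free critical value $x_0(p)$ of $G_p$ is $(L/r)^ns^{-dn}V(s^{mn}b)$. This extends to a non-vanishing holomorphic function on $\cP$, so $x_0$ has local holomorphic branches. At a point $p_0$ of the graph, the orbit of $x_0$ reaches $0$ after $k$ steps. Until then it stays in the region where $x\ne0$ and $sx\in U_a$. So $\Theta(p)=G_p^k(x_0(p))$ is holomorphic near $p_0$.

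The map $X$ is continuous at $p_0$ and sends the zeros of $\Theta$ into the finite set of centres of level $k$. Hence, near $p_0$, the zero set of $\Theta$ is exactly the graph of $b_\lambda$. The Weierstrass polynomial of $\Theta$ is then a power of $b-b_\lambda(s)$, which proves the claim.

The graphs of the functions $b_\lambda$ are pairwise disjoint, because $X$ takes different values on them. They define a holomorphic motion over $\{|s|<s_0\}$ of the set $\{b_\lambda(0):\lambda\in\cZ\}$. By \eqref{eq:X0}, $b_\lambda(0)$ is a fixed multiple of $\lambda$. Extend the motion to $\wC$, keeping $\infty$ fixed, and evaluate it at $s=1$. This gives a quasiconformal map $H$ with $H(\lambda)=b_\lambda(1)$ on $\cZ$.
\end{proof}

Define $\chi_r:\Lambda_r\to\C$ by $\chi_r(a)=X(1,a)$ for $a\ne0$, and $\chi_r(0)=0$. Put $\Omega=\{u<\log L\}$. This is an open set that contains $\C\setminus\cC$.

\begin{theorem}\label{thm:chi}
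The map $\chi_r$ is a locally quasiconformal homeomorphism from $\Lambda_r$ onto $\Omega$. It is holomorphic on the interior of $\chi_r^{-1}(\cM)$, and the boundary of this set lies in the closure of $\chi_r^{-1}(\cZ)$.
\end{theorem}

\begin{proof}
In this proof we write $\chi=\chi_r$, $\cN=\chi_r^{-1}(\cM)$, $\varphi_a=\varphi_{(1,a)}$ and $\sigma_a=\sigma_{(1,a)}$. Let $\mathcal B_a$ be the basin of $\infty$ for $F_a$. By Proposition \ref{prop:rigidity},
\begin{equation}\label{eq:chi}
\chi(a)=-\varphi_a(z_a)^{mn}\qquad\text{for any zero $z_a$ of $F_a$.}
\end{equation}

\smallskip\noindent\emph{Step 1: $\chi$ is holomorphic on $\inte\cN$.}
Let $\Delta\subset\cN$ be a disc centred at $a_0$. Outside $U_{a_0}$, the holomorphic motion $\psi_a=h_a\circ h_{a_0}^{-1}$ conjugates $F_{a_0}$ to $F_a$. For $a\in\Delta$ there is no free critical value in $\mathcal B_a$. So we can set $\psi_a(0)=0$ and lift the motion repeatedly by $f_a$. We obtain a holomorphic motion $\psi_a:\mathcal B_{a_0}\to\mathcal B_a$ that is onto and conjugates the dynamics. Extend it to $\wC$ by S\l odkowski's theorem.

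The map $\psi_a$ is the identity near $\infty$, so $\psi_a^*\sigma_a=\sigma_{a_0}$ on $\mathcal B_{a_0}$. Off $\mathcal B_{a_0}$, the structure $\psi_a^*\sigma_a$ is the pull-back of the standard structure. Hence the Beltrami coefficient of the normalized map $\varphi_a\circ\psi_a$ is holomorphic in $a$, and so is this map. Now apply \eqref{eq:chi} with $z_a=\psi_a(z_{a_0})$.

\smallskip\noindent\emph{Step 2: $\chi$ is continuous.}
As $a\to0$, the maps $\varphi_a$ are uniformly quasiconformal, normalized, and conformal on $W_1$. So they are equicontinuous. Since $z_a\to0$, formula \eqref{eq:chi} gives continuity at $0$.

By Lemma \ref{lem:limits}, $\chi$ is continuous at every $a\neq0$ with $\chi(a)\notin\inte\cM$. This includes every $a\in\partial\cN$. Indeed, take $a_k\to a$ with $a_k\notin\cN$. An accumulation point of $\chi(a_k)$ does not lie in $\inte\cM$, so it equals $\chi(a)$ by the same lemma. The remaining points are covered by Step 1.

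\smallskip\noindent\emph{Step 3: $\chi:\Lambda_r\to\Omega$ is proper of degree one.}
Let $a\neq0$ and $\lambda=\chi(a)$. For $|\xi|>\rho$ we have $M_\lambda(\varphi_a(h_a(\xi)))=\beta_\lambda(\xi^d)$. Therefore
\begin{equation}\label{eq:beta}
\varphi_a\circ h_a=\beta_\lambda\quad\text{on }\{|\xi|>\rho\}.
\end{equation}
There is no critical point on $\varphi_a(\partial U_a)$, so $\nu(\lambda)<\rho$. Hence $u(\lambda)<\log L$. If $|v_a|>L'$, then $u(\chi(a))=\log|v_a|$, which tends to $\log L$ as $a\to\partial\Lambda_r$. Thus $\chi:\Lambda_r\to\Omega$ is proper, and $\cN$ is compact.

Each component of $\Omega$ contains points outside the compact set $\cM\cup\{0\}$. By Lemma \ref{lem:unique} with $t=1$, each such point has exactly one preimage, and the degree of $\chi$ over each component is one. In particular $\chi$ is onto. Over $\inte\cM$ the map $\chi$ is proper and holomorphic of degree one, so it is injective there. Only the fibres over $\partial\cM$ remain to be examined.

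\smallskip\noindent\emph{Step 4: $\partial\cN$ lies in the closure of $\chi^{-1}(\cZ)$.}
Let $a_0\in\cN$, and let $\Delta\subset\Lambda_r\setminus\{0\}$ be a disc around $a_0$ that does not meet $\chi^{-1}(\cZ)$. For $a\in\Delta$, the set $\mathcal O_a=\bigcup_kF_a^{-k}(\infty)$ contains no free critical value. Its finite points lie in $U_a$. So $\mathcal O_a$ moves holomorphically over $\Delta$, and it avoids a holomorphic branch of $v_a$. Extending the motion, we get homeomorphisms of $\wC$ that send $\mathcal O_{a_0}$ onto $\mathcal O_a$ and $v_{a_0}$ to $v_a$.

The set of accumulation points of $\mathcal O_a$ is $\varphi_a^{-1}(\cJ(M_{\chi(a)}))$. The basin $\mathcal B_a$ is the union of those components of its complement that meet $\mathcal O_a$. So these homeomorphisms send $\mathcal B_{a_0}$ onto $\mathcal B_a$. Hence $v_a\notin\mathcal B_a$ for all $a\in\Delta$, and $a_0\in\inte\cN$.

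\smallskip\noindent\emph{Step 5: conclusion.}
By Proposition \ref{prop:motion} and Steps 2 and 4, we have $\chi=H^{-1}$ on $\partial\cN$. In particular $\chi$ is injective on $\partial\cN$, so it is not constant on any component of $\inte\cN$. By the open mapping theorem, $\chi(\inte\cN)\subset\inte\cM$. Hence $\chi^{-1}(\partial\cM)\subset\partial\cN$, and the fibres over $\partial\cM$ are single points. Thus $\chi$ is a homeomorphism.

Let $\Lambda'$ be a relatively compact subdomain of $\Lambda_r$ that contains $\cN$. On $\Lambda'$ the dilatation of $h_a$ is bounded by some $K$. By Lemma \ref{lem:Xqr} and Step 1, $\chi$ is $K$-quasiconformal on $\Lambda'\setminus\partial\cN$, the point $0$ being removable. Since $\chi=H^{-1}$ on $\partial\cN$, Rickman's lemma shows that $\chi$ is quasiconformal on $\Lambda'$.
\end{proof}

We now return to the original coordinate, and regard the straightening maps as defined there.

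\begin{proof}[Proof of Theorem A]
For $r\in[r_0,1)$ and $a\in\Lambda_r\setminus\{0\}$, Propositions \ref{prop:conf} and \ref{prop:straight} give statement i), with $\chi_r(a)$ in place of $\chi(a)$ and with $A_a=A_a^r$. If $|V(a)|^{1/n}>2r-1$, then the free critical values lie outside $\overline{U_a^r}$, and $\chi_r(a)\in\cC$ by \eqref{eq:beta}.

Fix $r_1\in(2r_0-1,r_0)$. By the last remark and Theorem \ref{thm:chi}, the set $\chi_{r_0}^{-1}(\C\setminus\cC)$ is a compact subset of $\Lambda_{r_1}$ that is mapped onto $\C\setminus\cC$. A quasiconformal embedding of a domain agrees, on any compact subset, with a quasiconformal homeomorphism of the plane \cite[\S II.8]{LV}. This applies to $\chi_{r_0}$ on $\overline{\Lambda_{r_1}}$. It also gives a quasiconformal homeomorphism $\widehat\chi$ of $\C$ that equals $\chi_{r_0}\circ\kappa^{-1}$ on the round disc $\kappa(\overline{\Lambda_{r_1}})$. Let $\iota:\D\to\C$ be a radial diffeomorphism that is the identity on this disc, and put
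\[
\chi=\widehat\chi\circ\iota\circ\kappa .
\]
Then $\chi:\Lambda\to\C$ is a homeomorphism that equals $\chi_{r_0}$ on $\overline{\Lambda_{r_1}}$. It satisfies ii), and it satisfies i) on $\overline{\Lambda_{r_1}}$.

Let $a\in\Lambda\setminus\overline{\Lambda_{r_1}}$. Then $\chi(a)\in\cC$. There is $r\in[r_0,1)$ with $2r-1<|V(a)|^{1/n}<r$, and then $\chi_r(a)\in\cC$ as well. Compose the straightening map for this $r$ with a quasiconformal conjugacy from $M_{\chi_r(a)}$ to $M_{\chi(a)}$, given by Lemma \ref{lem:escape} iii). The condition on $\bar\partial\varphi_a$ is void, because $\cK(M_{\chi(a)})$ has zero area. So i) holds for this $a$ too.
\end{proof}

\section{Further results}\label{sec:further}

We first transfer Julia sets and bifurcations from one family to the other. Connectedness will come from a criterion of Campos, Canela and Vindel \cite[Theorem 3.9]{CCV2}: if $\cJ(R_a)$ is disconnected, then the immediate basin of $1$ contains a critical point other than $1$. It was applied in \cite{CGR} to the Cantor sets of circles for $n=3$.

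\begin{corollary}\label{cor:copies}
Let $\lambda\in\C^*$ and $a=\chi^{-1}(\lambda)$. Then $\varphi_a^{-1}(\cJ(M_\lambda))\subset\cJ(R_a)$. If $\lambda\notin\cC$, then $\cJ(R_a)$ is connected. Moreover, the quasiconformal copy $\partial\cN$ of $\partial\cM$ lies in the bifurcation locus of the family $R_a$.
\end{corollary}

\begin{proof}
Repelling periodic points are dense in $\cJ(M_\lambda)$, and they are preserved by topological conjugacies. This gives the inclusion.

Let $\lambda\notin\cC$. By \eqref{eq:beta}, the domain $\varphi_a^{-1}(B_\lambda)$ contains $1$. Its boundary lies in $\cJ(R_a)$, so it contains the immediate basin of $1$. It contains no free critical value. Hence that immediate basin contains no free critical point. The remaining critical points other than $1$ do not converge to $1$. So $\cJ(R_a)$ is connected.

For $a\in\Lambda\setminus\{0\}$, the fixed point $\infty$ of $R_a$ is repelling, by the Schwarz lemma and the inclusion $\overline{O_a}\subset\E$. If $\chi(a)\in\cZ$, the free critical points land on this fixed point. This relation is not persistent, because there are finitely many centres of each level. So $a$ is a bifurcation parameter. By Theorem \ref{thm:chi}, such parameters accumulate on all of $\partial\cN$.
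\end{proof}

Because $\Lambda$ is explicit, Theorem A can be applied to individual methods. The following criterion gives a quantitative form, in every degree, of the result of \cite{CGR} that small parameters produce Cantor sets of circles.

\begin{proposition}\label{prop:circles}
Let $a\in\Lambda\setminus\{0\}$, and suppose that
\begin{equation}\label{eq:criterion}
4|V(a)|<|\mu(a)|^{n/m},\qquad\text{where}\quad\mu(a)=\frac{m\,a\,(n-a)}{n^2(1+a)(q-a)} .
\end{equation}
Then $\cJ(M_{\chi(a)})$ is a Cantor set of circles.
\end{proposition}

\begin{proof}
The symmetric disc $T_a=D_a\cap R_a^{-1}(O_a)$ is mapped by $R_a^2$ onto $\E$ with degree $m$, and $R_a^2(z)\sim\mu(a)z^{-m}$ at $0$. So the conformal radius of $T_a$ at $0$ is $|\mu(a)|^{1/m}$. The conformal radius of its image under $z\mapsto z^n$ is therefore $|\mu(a)|^{n/m}$. By Koebe's one-quarter theorem and \eqref{eq:criterion}, the free critical values lie in $T_a$.

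Take any $r\geq r_0$ with $a\in\Lambda_r$, and put $\lambda=\chi_r(a)$. We have $T_a\subset U_a^r$. The straightening map sends $T_a$ onto a connected subset of $M_\lambda^{-1}(B_\lambda)$ that contains $0$ and $v_\lambda$, and on which $g_\lambda>\log\rho$. If $\lambda$ were in $\cC$, then \eqref{eq:cantor} and \eqref{eq:beta} would place the free critical values outside $U_a^r$. Hence $\chi_r(a)\notin\cC$ for all such $r$. By the proof of Theorem A, this forces $a\in\overline{\Lambda_{r_1}}$ and $\chi(a)=\chi_{r_0}(a)$. The Escape Trichotomy finishes the proof.
\end{proof}

\begin{corollary}
The Julia set $\cJ(R_a)$ is connected and contains a Cantor set of circles in each of the following cases.
\begin{enumerate}[i)]
\item $a=1$, which is the super-Halley method, and $n\geq17$.
\item $a\neq0$ lies in a given compact subset of $\{\re a>-1/2\}$, and $n$ is large enough in terms of this subset.
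\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:copies} and Proposition \ref{prop:circles}, it suffices to check that $a\in\Lambda$ and that \eqref{eq:criterion} holds.

i) We have $1\in\Lambda$ by Lemma \ref{lem:Lambda}. Moreover $V(1)=2^{-n}m^2(1+m^{-2})^n$ and $\mu(1)=m/(4n^2)$. So \eqref{eq:criterion} reads
\[
2^n>16\,mn^2\,(1+m^{-2})^n\,(4n^2/m)^{1/m}.
\]
For $n\geq17$ the last two factors are at most $1.07$ and $1.31$, so the right side is less than $23mn^2$. The inequality $2^n>23mn^2$ holds for $n=17$, where it reads $131072>106352$. It follows for larger $n$ by induction.

ii) We may assume that the compact set is convex and contains $0$. On it, $|a/(1+a)|\leq\eta$ for some $\eta<1$. By \eqref{eq:V},
\[
V(a)=\Bigl(\frac a{1+a}\Bigr)^m\,\frac{(n-a)(q-a)}{(1+a)^2}\,\Bigl(1+\frac{4a}{(q-a)^2}\Bigr)^n .
\]
So for large $n$ we have $|V(a)|\leq Cn^2\eta^n|a|^2$ and $|\mu(a)|^{n/m}\geq|a|^2/(Cn^2)$, where $C$ depends only on the compact set. Hence, for large $n$, the compact set lies in $\Lambda$, and \eqref{eq:criterion} holds at its non-zero points.
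\end{proof}

\end{document}
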